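\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Sharp Rogers--Shephard inequalities]{Sharp Rogers--Shephard inequalities\\ for $\alpha$-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colesanti asked for the best constant in the Rogers--Shephard inequality for $\alpha$-concave functions on $\R^n$. For $n\ge2$ and finite $\alpha$, it was known only in the log-concave case $\alpha=0$. We determine the constant and all extremal functions for every $\alpha\ge-1/n$, which is the whole range of Borell's convex measures. For positive $\alpha$, the result is a family of sharp inequalities joining Colesanti's inequality to that of Rogers and Shephard. For $\alpha<-1/n$, we find the constant up to a factor of $2$ and show that it drops below its log-concave value exactly at $\alpha=-1/n$. We also obtain a sharp functional form of the inequality for unbalanced difference bodies, as well as the optimal constant in the sum-difference inequality of Madiman, Manui, Zawalski, and Zvavitch for $\alpha$-convolutions.
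\end{abstract}

\maketitle

\section{Introduction}

\subsection{Functional liftings of the Rogers--Shephard inequality}

The volume of the difference body of a convex body $K\subset\R^n$ satisfies
\begin{equation}\label{eq:RS}
|K|\le\Bigl|\frac{K-K}{2}\Bigr|\le\frac1{2^n}\binom{2n}{n}|K|.
\end{equation}
The lower bound is a case of the Brunn--Minkowski inequality. The upper bound is due to Rogers and Shephard \cite{RS-57} and is attained only by simplices. The Brunn--Minkowski inequality has a sharp functional lifting for each $\alpha\ge-1/n$, the Borell--Brascamp--Lieb inequality \cite{B-75,BL-76}. Our main goal is to give the Rogers--Shephard inequality a sharp lifting in the same range.

For $a,b>0$, $\lambda\in(0,1)$ and $\alpha\in\R\setminus\{0\}$, let
\[
M_\alpha^\lambda(a,b)=\bigl(\lambda a^\alpha+(1-\lambda)b^\alpha\bigr)^{1/\alpha},
\qquad M_0^\lambda(a,b)=a^\lambda b^{1-\lambda}.
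\]
As in the Borell--Brascamp--Lieb inequality, all these means are set to $0$ when $ab=0$. We omit the superscript when $\lambda=1/2$.

\begin{defn}
A function $f:\R^n\to[0,\infty)$ is $\alpha$-concave if
\[
f(\lambda x+(1-\lambda)y)\ge M_\alpha^\lambda(f(x),f(y))
\]
for all $x,y\in\R^n$ and $\lambda\in(0,1)$. We denote by $\F_\alpha(\R^n)$ the class of upper semicontinuous $\alpha$-concave functions with $0<\|f\|_1<\infty$. The difference function of order $\alpha$ and the associated constant are
\[
\Delta_\alpha f(z)=\sup_{x-y=2z}M_\alpha(f(x),f(y)),
\qquad
\CC(n,\alpha)=\sup_{f\in\F_\alpha(\R^n)}\frac{\|\Delta_\alpha f\|_1}{\|f\|_1}.
\]
\end{defn}

Colesanti \cite{C-06} introduced $\Delta_\alpha f$ and posed the problem of finding $\CC(n,\alpha)$. He restricted the problem to $\alpha\le0$; it is our convention at $ab=0$ that makes it meaningful for $\alpha>0$. He proved that $\CC(n,0)=2^n$ and solved the problem on the line, where $\CC(1,\alpha)=\min\{2,2^{-1/\alpha}\}$ for $\alpha<0$. He also showed that the limiting case $\alpha=-\infty$ has the constant of \eqref{eq:RS}, and that
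\begin{equation}\label{eq:old-C}
\CC(n,\alpha)\le2^{-n-1/\alpha}\binom{2n}{n},\qquad\alpha<0.
\end{equation}
For $-1/n<\alpha<0$, Madiman, Manui, Zawalski, and Zvavitch \cite{MMZZ-26} recently obtained the better estimates
\begin{equation}\label{eq:old-MMZZ}
2^n\le\CC(n,\alpha)\le\min\left\{\frac{n+1}{2^n}\binom{2n}{n},\ \frac{2^n}{\prod_{j=1}^n(1+j\alpha)}\right\}.
\end{equation}
Other liftings of \eqref{eq:RS}, to different operations on functions and to measures, can be found in \cite{AAGJV-19,AGJV-16,AHRYZ-21,AEFO-15,MMZZ-26}.

The extremal functions will be the affine images of
\[
f_\alpha(x)=(1-\alpha|x|_1)_+^{1/\alpha}\,1_{\R^n_+}(x),
\qquad f_0(x)=e^{-|x|_1}1_{\R^n_+}(x).
\]
Note that $f_\alpha$ is integrable if and only if $\alpha>-1/n$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For every $n\ge1$,
\[
\CC(n,\alpha)=
\begin{cases}
2^n, & -\frac1n\le\alpha\le0,\\[4pt]
\displaystyle 2^n-2^{1-n-1/\alpha}\sum_{j=0}^{n-1}\binom{2n+1/\alpha}{j}, & \alpha>0.
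\end{cases}
\]
For $\alpha>-1/n$, a function $f\in\F_\alpha(\R^n)$ satisfies $\|\Delta_\alpha f\|_1=\CC(n,\alpha)\|f\|_1$ if and only if $f=c\,f_\alpha\circ A$ for some $c>0$ and some invertible affine map $A$. For $\alpha=-1/n$, equality is never attained.
\end{restatable}

As $\alpha$ runs from $0$ to $+\infty$, the constant decreases from $2^n$ to the constant in \eqref{eq:RS}, and the suitably dilated extremal function passes from a product of exponentials to the indicator of a simplex.

\subsection{Functional liftings beyond convex measures}

By Borell's theorem \cite{B-75}, the condition $\alpha\ge-1/n$ is what makes an $\alpha$-concave function the density of a convex measure. The constant changes its behavior at the same point.

\begin{restatable}{theorem}{heavythm}\label{thm:heavy}
Let $\alpha<-1/n$, and put $p=-1/\alpha\in(0,n)$. Then $\CC(n,\alpha)<2^n$, and
\begin{equation}\label{eq:heavy}
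2^{p-n}\binom{2n}{n}\binom{p}{p/2}^{-1}\le\CC(n,\alpha)\le2\cdot2^{p-n}\binom{2n}{n}\binom{p}{p/2}^{-1}.
\end{equation}
\end{restatable}

Thus, $\CC(n,\alpha)$ has order $2^n\sqrt{(p+1)/n}$ throughout this range, and \eqref{eq:old-C} overestimates it by a factor exponential in $p$. We do not determine the exact value for $\alpha<-1/n$ and $n\ge2$; a candidate is discussed in Remark~\ref{rem:conj}.

\subsection{Functional lifting of unbalanced difference bodies}

Godbersen's conjecture, proved by Kotrbat\'y and Mouamine \cite{KM-26}, implies the weighted form of \eqref{eq:RS} studied in \cite{AP-25}:
\begin{equation}\label{eq:unbalanced}
|\lambda K-(1-\lambda)K|\le\sum_{k=0}^n\binom nk^2\lambda^k(1-\lambda)^{n-k}|K|.
\end{equation}
Its functional counterpart concerns
\[
\Delta_\alpha^\lambda f(z)=\sup_{\lambda x-(1-\lambda)y=z}M_\alpha^\lambda(f(x),f(y)).
\]
A differently scaled weighted difference function was considered for log-concave functions in \cite{AEFO-15}.

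\begin{restatable}{theorem}{weightedthm}\label{thm:weighted}
Let $\lambda\in(0,1)$ and $f\in\F_\alpha(\R^n)$. If $s=1/\alpha$ is a positive integer, then
\begin{equation}\label{eq:weighted}
\|\Delta^\lambda_\alpha f\|_1\le\sum_{k=0}^n\binom nk\sum_{i=k}^{k+s}\binom{n+s}{i}\lambda^i(1-\lambda)^{n+s-i}\,\|f\|_1.
\end{equation}
If $\alpha\le0$, then $\|\Delta^\lambda_\alpha f\|_1\le2^n\|f\|_1$. In both cases, $f_\alpha$ gives equality provided that $\alpha>-1/n$.
\end{restatable}

Setting $s=0$ in the constant of \eqref{eq:weighted} returns the constant of \eqref{eq:unbalanced}.

\subsection{Functional lifting of sum-difference inequalities}

Litvak deduced from \eqref{eq:RS} that $|K+L|\le2^{-n}\binom{2n}n|K-L|$ for all convex bodies $K,L$ (see \cite[p.~534]{S-14}). Write $\bar g(x)=g(-x)$. For $\alpha<0$ and functions whose maximum is $1$, Rotem's $\alpha$-convolution \cite{R-13} is
\[
(f\star_\alpha g)(z)=\sup_{x+y=z}\bigl(f(x)^\alpha+g(y)^\alpha-1\bigr)^{1/\alpha}.
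\]
In \cite{MMZZ-26}, Litvak's inequality was lifted to $\star_\alpha$ for $\alpha>-1/n$, with the upper bound of \eqref{eq:old-MMZZ} as the constant, and the best constant was shown to be $\CC(n,\alpha)$. The latter reduction works for every $\alpha<0$.

\begin{restatable}{corollary}{sumdiffcor}\label{cor:sumdiff}
Let $\alpha<0$, and let $f,g\in\F_\alpha(\R^n)$ attain the maximum value $1$ at the origin. Then
\[
\|f\star_\alpha g\|_1\le\CC(n,\alpha)\|f\star_\alpha\bar g\|_1\le2^n\|f\star_\alpha\bar g\|_1.
\]
The constant $\CC(n,\alpha)$ is always optimal. In particular, $2^n$ is optimal if and only if $\alpha\ge-1/n$.
\end{restatable}

\par\vspace{.2in}
\noindent{\bf Techniques.}
For $\alpha>0$, we add two height variables to $\R^n\times\R^n$. This gives a convex set that has the subgraph of $f^\alpha$ as a section and a dilate of the subgraph of $(\Delta_\alpha f)^\alpha$ as a projection. The section--projection argument of Rogers and Shephard \cite{RS-58} then bounds $\|\Delta_\alpha f\|_1$ by a quadratic expression in the distribution of $f$, with no loss for $f_\alpha$. We maximize that expression by stochastic orderings. For $\alpha<0$, the gamma integral writes $f$ and $\Delta_\alpha f$ as mixtures of log-concave functions with a common mixing measure. The upper bound in \eqref{eq:heavy} comes from level sets and Hilbert's inequality, and Theorem~\ref{thm:weighted} from mixed volumes in $\R^{n+s}$.

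\par\vspace{.2in}
\noindent{\bf Outline of the paper.}
Section~\ref{sec:known} fixes notation and states the results that we quote. Theorem~\ref{thm:main} is proved in Section~\ref{sec:pos} for $\alpha>0$ and in Section~\ref{sec:neg} for $\alpha\le0$; the latter section also contains the proof of Theorem~\ref{thm:heavy}. Theorem~\ref{thm:weighted} and Corollary~\ref{cor:sumdiff} are proved in Sections~\ref{sec:weighted} and~\ref{sec:sumdiff}. The examples showing sharpness are computed in Appendix~\ref{app}.

\section{Notations and known results}\label{sec:known}

Our reference for convex bodies and mixed volumes is \cite{S-14}. We write $|K|$ for volume, $|x|_1$ for the $\ell_1$-norm, and $x^+,x^-\in\R^n_+$ for the coordinatewise positive and negative parts of $x$. If $K$ is compact, convex and contains the origin, then $\|x\|_K=\inf\{\tau\ge0:x\in\tau K\}\in[0,\infty]$ is its gauge. Binomial coefficients with real entries are defined through the gamma function.

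\subsection{\texorpdfstring{$\alpha$}{alpha}-concave functions}\label{sec:normal}

Let $f\in\F_\alpha(\R^n)$. The sets $\{f\ge t\}$, $t>0$, are closed and convex, have finite volume, and have interior points for small $t$. They are therefore compact, and $f$ attains its maximum. The ratio $\|\Delta^\lambda_\alpha f\|_1/\|f\|_1$ does not change under affine changes of variable or under multiplication of $f$ by a constant. We always normalize $f$ by
\[
f(0)=\max f=1.
\]

If $\alpha=1/s>0$, let $K$ be the closure of $\{f>0\}$. It is a convex body, because $K/2\subset\{f\ge2^{-s}\}$. The function $\psi=f^\alpha$ is concave and upper semicontinuous on $K$. Define the concave function
\[
\Psi(z)=\max\{\psi(x)+\psi(y):x,y\in K,\ x-y=z\},\qquad z\in K-K.
\]
If $z$ is an interior point of $K-K$, the maximum can be approached by pairs of interior points of $K$. Hence $\Delta_\alpha f(z/2)=2^{-s}\Psi(z)^s$ at such points, and
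\begin{equation}\label{eq:psi}
\|f\|_1=\int_K\psi^s,\qquad\|\Delta_\alpha f\|_1=2^{-n-s}\int_{K-K}\Psi^s.
\end{equation}

If $\alpha=-1/p<0$, then $\varphi=f^\alpha:\R^n\to[1,\infty]$ is convex and has compact sublevel sets. In this case,
\begin{equation}\label{eq:phi}
f=\varphi^{-p},\qquad\Delta_\alpha f=\delta^{-p},\qquad\text{where}\quad\delta(z)=\min_{x-y=2z}\frac{\varphi(x)+\varphi(y)}2.
\end{equation}

\subsection{Inequalities of Rogers--Shephard and Colesanti}

We use two results from \cite{RS-58}. First, if $N\subset\R^n\times\R^n$ is a convex body, then
\begin{equation}\label{eq:secproj}
\bigl|\{z:(z,y)\in N\text{ for some }y\}\bigr|\cdot\bigl|\{y:(0,y)\in N\}\bigr|\le\binom{2n}{n}|N|.
\end{equation}
Second, if a convex body $K\subset\R^n$ contains the origin, then
\begin{equation}\label{eq:hull}
|\conv(K\cup-K)|\le2^n|K|,
\end{equation}
with equality if and only if $K$ is a simplex with a vertex at the origin.

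For $g\in\F_0(\R^n)$, Colesanti \cite[Section~2]{C-06} proved the pointwise estimate
\begin{equation}\label{eq:C-point}
\int g(x)g(x-z)\dd x\ge2^{-n}\|g\|_1\,\Delta_0g(z),\qquad z\in\R^n.
\end{equation}
Integration in $z$ gives
\begin{equation}\label{eq:C}
\|\Delta_0g\|_1\le2^n\|g\|_1.
\end{equation}
By \cite[Theorems~1.2 and~1.3]{C-06}, equality holds in \eqref{eq:C} if and only if $g=c\,f_0\circ A$ with $c>0$ and $A$ an invertible affine map.

\section{Rogers--Shephard-type inequality for positive \texorpdfstring{$\alpha$}{alpha}}\label{sec:pos}

In this section, $s=1/\alpha>0$ is any real number, and $K,\psi,\Psi$ are as in Section~\ref{sec:normal}.

\subsection{A section--projection inequality}

For $\sigma>0$, let $\mathrm d(c^\sigma)$ be the measure $\sigma c^{\sigma-1}\dd c$ on $[0,\infty)$. For $\sigma=0$, let it be the unit mass at $0$, and read $\psi^0$ as $1$. Put
\[
\Phi_\sigma(a,b)=\int_{[0,\min\{a,b\}]}(a+b-2c)^s\dd(c^\sigma),\qquad a,b\ge0,
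\]
so that $\Phi_0(a,b)=(a+b)^s$, and define
\[
R_\sigma(\psi)=\frac{\int_K\int_K\Phi_\sigma(\psi(x),\psi(y))\dd x\dd y}{\int_K\psi^s\,\int_K\psi^\sigma}.
\]

\begin{prop}\label{prop:fibre}
For every $\sigma\ge0$,
\begin{equation}\label{eq:fibre}
\int_{K-K}\Psi^s\le\binom{2n+s+\sigma}{n+s}R_\sigma(\psi)\int_K\psi^s.
\end{equation}
Equality holds if and only if $K$ is a simplex with a vertex at the origin and $\psi=1-\|\cdot\|_K$.
\end{prop}

\begin{proof}
Let $\mu_\sigma$ be the measure $\mathrm dx\dd(c^\sigma)$ on $\R^n\times[0,\infty)$. It is homogeneous of degree $n+\sigma$ and invariant under translations in $x$. The subgraphs
\begin{align*}
P&=\{(x,c):x\in K,\ 0\le c\le\psi(x)\},\\
Q&=\{(z,r):z\in K-K,\ 0\le r\le\Psi(z)\}
\end{align*}
are convex bodies containing the origin, with $\mu_\sigma(P)=\int_K\psi^\sigma$ and $\mu_s(Q)=\int_{K-K}\Psi^s$. For $z\in\R^n$ and $r\ge0$, set
\[
S(z,r)=\{(x,c)\in P:(x-z,c)\in P,\ \psi(x)+\psi(x-z)\ge r+2c\}.
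\]
This compact convex set is nonempty exactly when $(z,r)\in Q$. Integrating first in $r$ and then substituting $y=x-z$, we get
\begin{equation}\label{eq:fubini}
\int_Q\mu_\sigma(S(z,r))\dd\mu_s(z,r)=\int_K\int_K\Phi_\sigma(\psi(x),\psi(y))\dd x\dd y.
\end{equation}

Fix $(z,r)\in Q$, and let $\tau=\|(z,r)\|_Q$. There are $x_0,y_0\in K$ with
\[
z=\tau(x_0-y_0),\qquad r\le\tau\bigl(\psi(x_0)+\psi(y_0)\bigr).
\]
We claim that
\begin{equation}\label{eq:incl}
S(z,r)\supset(\tau x_0,0)+(1-\tau)P.
\end{equation}
Indeed, let $(v,c)\in P$ and $x=\tau x_0+(1-\tau)v$. Then $x-z=\tau y_0+(1-\tau)v$, and concavity gives
\[
\psi(x)\ge\tau\psi(x_0)+(1-\tau)c,\qquad\psi(x-z)\ge\tau\psi(y_0)+(1-\tau)c.
\]
Both values are at least $(1-\tau)c$, and their sum is at least $r+2(1-\tau)c$. This proves \eqref{eq:incl}. Since $\mu_s(\tau Q)=\tau^{n+s}\mu_s(Q)$, the left side of \eqref{eq:fubini} is at least
\[
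\mu_\sigma(P)\mu_s(Q)\int_0^1(1-\tau)^{n+\sigma}\dd(\tau^{n+s})=\binom{2n+s+\sigma}{n+s}^{-1}\mu_\sigma(P)\mu_s(Q),
\]
which is \eqref{eq:fibre}.

Suppose that $K$ and $\psi$ are as in the equality statement. After a linear map, $K=\{x\in\R^n_+:|x|_1\le1\}$ and $\psi(x)=1-|x|_1$. With $\zeta=z_1+\dots+z_n$, the set $S(z,r)$ is given by
\[
x\in z^++\R^n_+,\qquad c\ge0,\qquad1-|x|_1-c\ge\max\Bigl\{0,-\zeta,\frac{r-\zeta}2\Bigr\}.
\]
Let $\omega(z,r)$ be the sum of $|z^+|_1$ and this maximum. Then $S(z,r)=(z^+,0)+(1-\omega)P$ if $\omega\le1$, and $S(z,r)$ is empty otherwise. Thus $Q=\{\omega\le1\}$, and since $\omega$ is positively homogeneous, it is the gauge of $Q$. So \eqref{eq:incl} is always an equality, and so is \eqref{eq:fibre}.

Conversely, suppose that \eqref{eq:fibre} is an equality. For almost every $(z,r)\in Q$, the two sides of \eqref{eq:incl} then have the same $\mu_\sigma$-measure. If $\sigma>0$ and $\tau<1$, this forces these nested convex bodies to coincide. Whatever the value of $\sigma$, the slice $S_0(z,r)=\{x:(x,0)\in S(z,r)\}$ therefore satisfies
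\begin{equation}\label{eq:slice}
|S_0(z,r)|^{1/n}=\bigl(1-\|(z,r)\|_Q\bigr)|K|^{1/n}
\end{equation}
almost everywhere in $Q$. Both sides are concave on $Q$, the left one by the Brunn--Minkowski inequality. Hence \eqref{eq:slice} holds at every interior point of $Q$.

For $0<c<1$, the point $(0,2c)$ is interior to $Q$ and has gauge $c$. By \eqref{eq:slice}, the set $\{\psi\ge c\}$ has the same volume as its subset $(1-c)K$. The two sets are thus equal, which means that $\psi=1-\|\cdot\|_K$.

Let $D=\conv(K\cup-K)$. Since $\|z\|_D=\min_{x-y=z}(\|x\|_K+\|y\|_K)$, we have $\Psi\le2-\|\cdot\|_D$, with equality on $D$. It follows that $(z,3/2)\in Q$ if and only if $\|z\|_D\le1/2$, and that the gauge of such a point is $3/4+\|z\|_D/2$. Now \eqref{eq:slice} gives
\[
|S_0(z,3/2)|=4^{-n}(1-2\|z\|_D)^n|K|\qquad\text{for }\|z\|_D<1/2.
\]
We integrate in $z$. The left side yields
\[
\bigl|\{(x,y):\|x\|_K+\|y\|_K\le1/2\}\bigr|=4^{-n}\binom{2n}n^{-1}|K|^2,
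\]
and the right side yields $8^{-n}\binom{2n}n^{-1}|K||D|$. Therefore $|D|=2^n|K|$, and the equality case of \eqref{eq:hull} shows that $K$ is a simplex with a vertex at the origin.
\end{proof}

\subsection{Two comparison lemmas}

The number $R_\sigma(\psi)$ depends only on the ratios $|\{\psi>c\}|/|K|$. For a cone $\psi=1-\|\cdot\|_K$, these ratios equal $(1-c)^n$ whatever $K$ is. We write $R_\sigma^*$ for the corresponding value of $R_\sigma$. We show that cones maximize $R_0$ when $s\le1$ and $R_s$ when $s>1$. The proofs use the usual sign-change criteria for the convex order and the star order (see \cite[Sections~3.A and~4.B]{SS-07}), which we spell out.

\begin{lemma}\label{lem:small}
If $0<s\le1$, then $R_0(\psi)\le R_0^*$.
\end{lemma}

\begin{proof}
Let $X$ be the value of $\psi$ at a uniform random point of $K$, and let $Y\ge0$ satisfy $\Prob(Y>c)=(1-c/\theta)_+^n$, where $\theta>0$ is chosen so that $\E Y^s=\E X^s$. Take $X,Y$ and their copies $X',Y'$ to be independent. By homogeneity,
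\[
R_0(\psi)=\frac{\E(X+X')^s}{\E X^s},\qquad R_0^*=\frac{\E(Y+Y')^s}{\E Y^s}.
\]
By the Brunn--Minkowski inequality, $\Prob(X>c)^{1/n}-(1-c/\theta)_+$ is concave on $[0,1)$. It vanishes at $0$ and is nonpositive for $c\ge1$. Hence there is $c_0\ge0$ such that
\[
W(c)=\Prob(X>c)-\Prob(Y>c)
\]
is nonnegative for $c<c_0$ and nonpositive for $c>c_0$. The choice of $\theta$ gives $\int_0^\infty c^{s-1}W(c)\dd c=0$. If $c_0=0$, then $X$ and $Y$ have the same law, so assume that $c_0>0$.

For $b\ge0$, the function $c\mapsto(1+b/c)^{s-1}$ is non-decreasing. Therefore,
\begin{multline*}
\E(X+b)^s-\E(Y+b)^s=s\int_0^\infty(c+b)^{s-1}W(c)\dd c\\
=s\int_0^\infty\Bigl[\Bigl(1+\frac bc\Bigr)^{s-1}-\Bigl(1+\frac b{c_0}\Bigr)^{s-1}\Bigr]c^{s-1}W(c)\dd c\le0.
\end{multline*}
Applying this twice, we obtain $\E(X+X')^s\le\E(Y+X')^s\le\E(Y+Y')^s$.
\end{proof}

\begin{lemma}\label{lem:large}
If $s>1$, then $R_s(\psi)\le R_s^*$.
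\end{lemma}

\begin{proof}
\textbf{Step 1: a formula for $R_s$.}
The function $\Phi_s$ vanishes on both axes. Its derivative
\[
\partial_b\Phi_s(a,b)=s^2\int_0^{\min\{a,b\}}(a+b-2c)^{s-1}c^{s-1}\dd c+s(a-b)_+^s\,b^{s-1}
\]
is continuous across the diagonal and vanishes at $a=0$. For $a<b$, another differentiation and the substitution $c=au$ give $\partial_a\partial_b\Phi_s=s^2(ab)^{s-1}\Omega(a/b)$, where
\begin{align*}
\Omega(t)&=(1-t)^{s-1}+(s-1)t\int_0^1(1+t-2tu)^{s-2}u^{s-1}\dd u\\
&=\frac12(1-t)^{s-1}+\frac{s-1}2\int_0^1(1+t-2tu)^{s-1}u^{s-2}\dd u.
\end{align*}
The second line comes from integration by parts. As $\Phi_s$ is symmetric,
\[
\Phi_s(a,b)=\int_0^a\int_0^b\Omega\Bigl(\frac{\min\{c,c'\}}{\max\{c,c'\}}\Bigr)\dd(c'^s)\dd(c^s).
\]
Let $X,X'$ be independent, with density proportional to $c^{s-1}|\{\psi>c\}|$ on $(0,1)$. Fubini's theorem now yields
\begin{equation}\label{eq:Rs}
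R_s(\psi)=\E\,\Omega\Bigl(\frac{\min\{X,X'\}}{\max\{X,X'\}}\Bigr).
\end{equation}

\textbf{Step 2: $\Omega$ is decreasing on $(0,1)$.}
We have $\Omega'(t)=\frac{s-1}2\bigl(J-(1-t)^{s-2}\bigr)$, where
\[
J=(s-1)\int_0^1(1-2u)\bigl(1+t(1-2u)\bigr)^{s-2}u^{s-2}\dd u.
\]
If $s\le2$, the integrand is at most $u^{s-2}$, and so $J\le1\le(1-t)^{s-2}$. If $s>2$, we pair the points $u=(1\mp v)/2$ and get
\[
J=\frac{s-1}{2^{s-1}}\int_0^1v\Bigl[\bigl((1+tv)(1-v)\bigr)^{s-2}-\bigl((1-tv)(1+v)\bigr)^{s-2}\Bigr]\dd v\le0,
\]
since $(1+tv)(1-v)\le(1-tv)(1+v)$.

\textbf{Step 3: comparison with the cone.}
Let $Y$ have density proportional to $c^{s-1}(1-c)^n$ on $(0,1)$; this is the law of $X$ for a cone. Let $T$ be the increasing bijection of $(0,1)$ for which $T(Y)$ has the law of $X$. We claim that $T(y)/y$ is non-increasing.

Fix $\theta>0$, and write the densities of $X$ and $\theta Y$ as $c^{s-1}\rho(c)^n$ and $c^{s-1}\ell(c)^n$. Here $\rho$ is concave on $(0,1)$ and zero on $[1,\infty)$, while $\ell$ is a multiple of the convex function $(1-c/\theta)_+$. The set $\{\rho>\ell\}$ is thus an interval. Consequently,
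\[
W(c)=\Prob(X\le c)-\Prob(\theta Y\le c)
\]
is first non-increasing, then non-decreasing, and then non-increasing again. Since $W$ vanishes at $0$ and at infinity, there are no $c<c'$ with $W(c)>0>W(c')$. If the claim failed, we could find $y<y'$ and $\theta$ with $T(y)/y<\theta<T(y')/y'$. For this $\theta$, we would have $W(\theta y)>0>W(\theta y')$, a contradiction.

The claim says that $T(y)/T(y')\ge y/y'$ whenever $y<y'$. We take $X=T(Y)$ and $X'=T(Y')$ in \eqref{eq:Rs}, with $Y'$ an independent copy of $Y$, and conclude by Step~2.
\end{proof}

\subsection{The sharp inequality}

\mainthm*

\begin{proof}[Proof for $\alpha>0$]
Take $\sigma=0$ if $s\le1$ and $\sigma=s$ if $s>1$. By \eqref{eq:psi}, Proposition~\ref{prop:fibre}, and Lemmas~\ref{lem:small} and~\ref{lem:large},
\[
\frac{\|\Delta_\alpha f\|_1}{\|f\|_1}\le2^{-n-s}\binom{2n+s+\sigma}{n+s}R_\sigma(\psi)\le2^{-n-s}\binom{2n+s+\sigma}{n+s}R^*_\sigma.
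\]
The right side depends only on $n$ and $s$. The first inequality is an equality exactly when the normalized function $f$ is a linear image of $f_\alpha$. In that case $\psi$ is a cone, so the second inequality is an equality too. Hence the maximizers are as stated, and $\CC(n,\alpha)=\|\Delta_\alpha f_\alpha\|_1/\|f_\alpha\|_1$. This ratio is evaluated in Lemma~\ref{lem:simplex}.
\end{proof}

\begin{remark}
Formula \eqref{eq:prob} below shows that $\CC(n,1/s)$ increases with $s$. Together with the central limit theorem, it also locates the passage from the Rogers--Shephard constant to $2^n$: if $n\to\infty$ and $s/\sqrt n\to t$, then $2^{-n}\CC(n,1/s)\to\operatorname{erf}(t/2)$.
\end{remark}

\section{Rogers--Shephard-type inequality for negative \texorpdfstring{$\alpha$}{alpha}}\label{sec:neg}

In this section, $p=-1/\alpha>0$, and $\varphi,\delta$ are as in \eqref{eq:phi}.

\subsection{Densities of convex measures}

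For $t>0$, the function $e^{-t\varphi}$ belongs to $\F_0(\R^n)$, and $\Delta_0(e^{-t\varphi})=e^{-t\delta}$. The identity $\Gamma(p)u^{-p}=\int_0^\infty t^{p-1}e^{-tu}\dd t$ and Tonelli's theorem give
\begin{equation}\label{eq:mix}
\begin{aligned}
\Gamma(p)\|f\|_1&=\int_0^\infty t^{p-1}\|e^{-t\varphi}\|_1\dd t,\\
\Gamma(p)\|\Delta_\alpha f\|_1&=\int_0^\infty t^{p-1}\|\Delta_0(e^{-t\varphi})\|_1\dd t.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\alpha\le0$]
The case $\alpha=0$ is Colesanti's theorem. For every $\alpha<0$, \eqref{eq:C} and \eqref{eq:mix} show that $\|\Delta_\alpha f\|_1\le2^n\|f\|_1$. The constant is attained by $f_\alpha$ when $\alpha>-1/n$, by Lemma~\ref{lem:simplex}. It cannot be lowered when $\alpha=-1/n$, by Lemma~\ref{lem:power} with $p=n$.

If $\|\Delta_\alpha f\|_1=2^n\|f\|_1$, then $e^{-t\varphi}$ gives equality in \eqref{eq:C} for some $t>0$. Since $\min\varphi=1$, there is an invertible affine map $A$ such that $\varphi(x)=1-\alpha|Ax|_1$ when $Ax\in\R^n_+$, and $\varphi(x)=\infty$ otherwise. That is, $f=f_\alpha\circ A$. For $\alpha=-1/n$, this function is not integrable, so equality does not occur.
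\end{proof}

\subsection{Beyond convex measures}

The strict inequality in Theorem~\ref{thm:heavy} needs a remainder term in \eqref{eq:C}. Put $\gamma(a)=\frac1{n!}\int_0^au^ne^{-u}\dd u$.

\begin{lemma}\label{lem:deficit}
Let $g\in\F_0(\R^n)$ have maximum $1$, and suppose that $2^n\|g\|_2^2\ge\kappa\|g\|_1$ for some $\kappa>1$. Then
\[
\|\Delta_0g\|_1\le2^n\bigl(1-\gamma(\log\kappa)\bigr)\|g\|_1.
\]
\end{lemma}

\begin{proof}
The function $h(z)=\int g(x)g(x-z)\dd x$ is even and log-concave, with $\max h=h(0)=\|g\|_2^2$ and $\|h\|_1=\|g\|_1^2$. From \eqref{eq:C-point} and $\Delta_0g\le1$, we get
\begin{equation}\label{eq:min}
2^{-n}\|g\|_1\,\Delta_0g\le\min\{h,\,h(0)/\kappa\}.
\end{equation}
Let $V(u)=|\{h\ge e^{-u}h(0)\}|$. By log-concavity, $V(u)/u^n$ is non-increasing, and hence
\[
\frac{\int(h-h(0)/\kappa)_+}{\int h}=\frac{\int_0^{\log\kappa}V(u)e^{-u}\dd u}{\int_0^\infty V(u)e^{-u}\dd u}\ge\gamma(\log\kappa).
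\]
It remains to integrate \eqref{eq:min}.
\end{proof}

\heavythm*

\begin{proof}
\textbf{Step 1: the strict inequality.}
Let $\pi$ be the probability measure on $(0,\infty)$ with density proportional to $t^{p-1}\|e^{-t\varphi}\|_1$. The function $g_t=e^{-t(\varphi-1)}$ has maximum $1$. Set $\kappa(t)=2^n\|g_t\|_2^2/\|g_t\|_1$. Then
\[
2^n\frac{\|e^{-2t\varphi}\|_1}{\|e^{-t\varphi}\|_1}\le\kappa(t)\le2^n.
\]
The lower bound and the substitution $t\mapsto t/2$ give $\int\kappa\dd\pi\ge2^{n-p}$. With $\kappa_0=2^{(n-p)/2}>1$, the upper bound then implies
\[
\pi(\{\kappa\ge\kappa_0\})\ge2^{-n}(2^{n-p}-\kappa_0).
\]
In \eqref{eq:mix}, we use Lemma~\ref{lem:deficit} on this set and \eqref{eq:C} on its complement. We obtain
\[
\CC(n,\alpha)\le2^n-(2^{n-p}-\kappa_0)\,\gamma(\log\kappa_0)<2^n.
\]

\textbf{Step 2: the upper bound in \eqref{eq:heavy}.}
For $r\in\R$, let $F(r)=|\{\varphi\le r\}|$ and $G(r)=|\{\delta\le r\}|$. Both functions vanish for $r<1$, and $F(r)>0$ for $r>1$. Fix $r>1$, and consider the convex body
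\[
N_r=\{(z,y):\varphi(y+z)+\varphi(y)\le2r\}.
\]
Its projection onto the first factor is $2\{\delta\le r\}$, and its section at $z=0$ is $\{\varphi\le r\}$. By \eqref{eq:secproj},
\[
2^nG(r)F(r)\le\binom{2n}n|N_r|=\binom{2n}n\int F(2r-u)\dd F(u).
\]
Put $H=\sqrt F$. The Stieltjes measures of $F$ and $H$ satisfy $\mathrm dF\le2H\dd H$. Moreover, $F$ is log-concave by the Brunn--Minkowski inequality, so $H(u)H(2r-u)\le F(r)$. The last integral is therefore at most $2F(r)\int H(2r-u)\dd H(u)$, and
\[
G(r)\le2^{1-n}\binom{2n}n\iint_{\{u+v\le2r\}}\mathrm dH(u)\dd H(v).
\]
Since $\|\Delta_\alpha f\|_1=p\int_0^\infty G(r)r^{-p-1}\dd r$, Tonelli's theorem gives
\begin{align*}
\|\Delta_\alpha f\|_1&\le2^{1+p-n}\binom{2n}n\iint\frac{\mathrm dH(u)\dd H(v)}{(u+v)^p}\\
&=2^{1+p-n}\binom{2n}n\,p(p+1)\int_0^\infty\!\!\int_0^\infty\frac{H(u)H(v)}{(u+v)^{p+2}}\dd u\dd v.
\end{align*}
As in the standard proof of Hilbert's inequality \cite[Chapter~IX]{HLP-52}, we use
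\[
2H(u)H(v)\le F(u)(v/u)^{p/2}+F(v)(u/v)^{p/2}.
\]
This bounds the last double integral by
\[
\int_0^\infty\frac{w^{p/2}\dd w}{(1+w)^{p+2}}\int_0^\infty F(u)u^{-p-1}\dd u=\frac1{p+1}\binom p{p/2}^{-1}\frac{\|f\|_1}p,
\]
and the upper bound follows.

\textbf{Step 3: the lower bound in \eqref{eq:heavy}.}
The gamma function is log-convex, so $\binom p{kp/n}\le\binom p{p/2}$ for $0\le k\le n$. Since $\sum_k\binom nk^2=\binom{2n}n$, the bound follows from Lemma~\ref{lem:power}.
\end{proof}

\begin{remark}\label{rem:conj}
We expect the lower bound of Lemma~\ref{lem:power} to be the exact value of $\CC(n,\alpha)$ for $\alpha<-1/n$, but we have not proved this. It is exact for $n=1$, for $p=n$, and in the limit $p\to0$. Up to the factor $2^{p-n}$, it is the sharp constant of the $L_q$-Rogers--Shephard inequality of \cite{KM-26}, with $q=n/(n-p)$.
\end{remark}

\section{Functional inequality for unbalanced differences}\label{sec:weighted}

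We need Godbersen's inequality for two bodies. The argument below is the one of Kotrbat\'y and Mouamine \cite{KM-26}, applied to two bodies instead of one; see also \cite{NG-26} for inequalities of this type. We include it for completeness.

\begin{lemma}\label{lem:godbersen}
For convex bodies $K,L\subset\R^n$ and $0\le k\le n$,
\[
V(K[k],-L[n-k])\le\binom nkV(K[k],L[n-k]).
\]
\end{lemma}

\begin{proof}
Let $L'=\{(v,v):v\in L\}\subset L\times L$. By the monotonicity of mixed volumes in $\R^{2n}$, each coefficient of the polynomial $|(aK\times bL)+cL'|$ in $a,b,c\ge0$ is at most the corresponding coefficient of $|aK+cL|\,|bL+cL|$. In the coordinates $(x-y,y)$, the set $(aK\times bL)+cL'$ projects onto $aK-bL$, and each fiber is the sum of $cL$ and a bounded set independent of $c$. Hence the coefficient of $c^n$ in its volume is $|L|\,|aK-bL|$. Comparing the coefficients of $a^kb^{n-k}c^n$, we get
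\[
\binom nk|L|\,V(K[k],-L[n-k])\le\binom nk^2V(K[k],L[n-k])\,|L|.\qedhere
\]
\end{proof}

\weightedthm*

\begin{proof}
The equality statements are in Lemma~\ref{lem:simplex}. We prove the inequalities in three cases.

\textbf{Case 1: $s=1/\alpha$ is a positive integer.}
Following \cite{AKM-04}, we pass to a convex body in dimension $N=n+s$, but we use simplices as fibers. Let $\Sigma_j=\{w\in\R^j_+:|w|_1\le1\}$, where $\Sigma_0$ is a point of measure $1$. Put $K_c=\{x\in K:\psi(x)\ge c\}$ and
\[
P=\{(x,w):x\in K,\ w\in\psi(x)\Sigma_s\},\qquad\text{so that}\quad s!\,|P|=\|f\|_1.
\]
For $0\le j\le s$, let $P_j$ be the part of $P$ where $w_{j+1}=\dots=w_s=0$, and let $P_j'$ be the part where $w_1=\dots=w_j=0$.

If $z=\lambda x-(1-\lambda)y$ with $x,y\in K$, then the fiber of $\lambda P_j-(1-\lambda)P_j'$ over $z$ contains the product of $\lambda\psi(x)\Sigma_j$ and $-(1-\lambda)\psi(y)\Sigma_{s-j}$. By the binomial theorem, the volumes of these $s+1$ products add up to $(\lambda\psi(x)+(1-\lambda)\psi(y))^s/s!$. Taking the supremum over $x,y$ and integrating in $z$, we obtain
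\begin{equation}\label{eq:faces}
\|\Delta_\alpha^\lambda f\|_1\le s!\sum_{j=0}^s|\lambda P_j-(1-\lambda)P_j'|.
\end{equation}

Let $a,b>0$, $w\in\Sigma_j$ and $w'\in\Sigma_{s-j}$. The section of $aP_j\pm bP_j'$ at height $(aw,\pm bw')$ is $aK_{|w|_1}\pm bK_{|w'|_1}$. Therefore,
\[
|aP_j\pm bP_j'|=\sum_{k=0}^nv^\pm_{j,k}\,a^{j+k}b^{N-j-k},
\]
where
\[
v^\pm_{j,k}=\binom nk\int_{\Sigma_j}\int_{\Sigma_{s-j}}V\bigl(K_{|w|_1}[k],\pm K_{|w'|_1}[n-k]\bigr)\dd w'\dd w.
\]
Lemma~\ref{lem:godbersen} gives $v^-_{j,k}\le\binom nkv^+_{j,k}$. On the other hand, $v^+_{j,k}$ is a multiple of a mixed volume in $\R^N$, and $P_j,P_j'\subset P$. Thus,
\[
v^+_{j,k}=\binom N{j+k}V\bigl(P_j[j+k],P_j'[N-j-k]\bigr)\le\binom N{j+k}|P|.
\]
Substituting these bounds into \eqref{eq:faces} and putting $i=j+k$ proves \eqref{eq:weighted}.

\textbf{Case 2: $\alpha=0$.}
The inner sums in \eqref{eq:weighted} are at most $1$, so the constant there is at most $2^n$. The functions $g_s=(1+s^{-1}\log f)_+^s\in\F_{1/s}(\R^n)$ increase to $f$, and hence $\Delta_0^\lambda g_s$ increases to $\Delta_0^\lambda f$. Since
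\[
\|\Delta_0^\lambda g_s\|_1\le\|\Delta_{1/s}^\lambda g_s\|_1\le2^n\|g_s\|_1\le2^n\|f\|_1,
\]
the claim follows by monotone convergence.

\textbf{Case 3: $\alpha<0$.}
The identities \eqref{eq:mix} hold, with the same proof, for $\Delta^\lambda_\alpha$ and $\Delta^\lambda_0$ in place of $\Delta_\alpha$ and $\Delta_0$. We apply Case~2 under the integral sign.
\end{proof}

\section{Functional sum-difference inequalities}\label{sec:sumdiff}

\sumdiffcor*

\begin{proof}
We follow the reduction in \cite[Section~5]{MMZZ-26}. The only change is that level sets replace the Borell--Brascamp--Lieb inequality, which removes the restriction on $\alpha$.

Let $h=f\star_\alpha g$ and $h'=f\star_\alpha\bar g$. We may assume that $\|h'\|_1<\infty$, so that $h'\in\F_\alpha(\R^n)$. Both $\Delta_\alpha h(z)^\alpha$ and $\Delta_\alpha h'(z)^\alpha$ are equal to
\[
\inf_{x_1+x_2+x_3+x_4=2z}\frac{f(x_1)^\alpha+\bar f(x_2)^\alpha+g(x_3)^\alpha+\bar g(x_4)^\alpha}2-1.
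\]
If $U=\{h>t\}$, then $\{\Delta_\alpha h>t\}\supset(U-U)/2$. The Brunn--Minkowski inequality and the layer-cake formula now give
\[
\|h\|_1\le\|\Delta_\alpha h\|_1=\|\Delta_\alpha h'\|_1\le\CC(n,\alpha)\|h'\|_1.
\]

For optimality, take any normalized $u\in\F_\alpha(\R^n)$. Define $f$ by $f(x)^\alpha=(1+u(2x)^\alpha)/2$, and let $g=\bar f$. These functions are admissible, since $u(2x)\le f(x)\le2^{-1/\alpha}u(2x)$. We have $f\star_\alpha g=\Delta_\alpha u$, and $f\star_\alpha\bar g=u$ by the convexity of $u^\alpha$. So no constant smaller than $\CC(n,\alpha)$ is possible. The remaining assertions follow from Theorems~\ref{thm:main} and~\ref{thm:heavy}.
\end{proof}

\appendix

\section{}\label{app}

\begin{lemma}\label{lem:simplex}
Let $\alpha>-1/n$ and $\lambda\in(0,1)$. The ratio $\|\Delta^\lambda_\alpha f_\alpha\|_1/\|f_\alpha\|_1$ equals
\begin{enumerate}
\item $2^n$, if $\alpha\le0$;
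\item $2^n-2^{1-n-s}\sum_{j=0}^{n-1}\binom{2n+s}j$, if $s=1/\alpha>0$ and $\lambda=1/2$;
\item the constant in \eqref{eq:weighted}, if $s=1/\alpha$ is a positive integer.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x,y\in\R^n_+$ and $\lambda x-(1-\lambda)y=z$, then $\lambda x\ge z^+$ and $(1-\lambda)y\ge z^-$ coordinatewise. Since $f_\alpha$ is non-increasing in each coordinate on $\R^n_+$, the best choice is $x=z^+/\lambda$ and $y=z^-/(1-\lambda)$. For $\alpha\le0$, this gives $\Delta_\alpha^\lambda f_\alpha(z)=f_\alpha(z^++z^-)$, which proves (1). For $\lambda=1/2$, this example appears in \cite{C-06,MMZZ-26}.

Let $\alpha=1/s>0$, and dilate $f_\alpha$ to $f(x)=(1-|x|_1)_+^s1_{\R^n_+}(x)$. Then
\[
\Delta_\alpha^\lambda f(z)=(1-|z|_1)^s\qquad\text{if }|z^+|_1<\lambda\text{ and }|z^-|_1<1-\lambda,
\]
and $\Delta_\alpha^\lambda f(z)=0$ otherwise. The ratio is therefore
\begin{equation}\label{eq:ratio}
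2^n\,\Prob\bigl(|Z^+|_1<\lambda,\ |Z^-|_1<1-\lambda\bigr),
\end{equation}
where $Z$ has density proportional to $(1-|z|_1)_+^s$ on $\R^n$. Let $L_1,\dots,L_n$ have density $e^{-|t|}/2$, and let $G$ have the gamma law of shape $s+1$, all independent. By the gamma representation of the Dirichlet law, we may take $Z_i=L_i/(G+|L_1|+\dots+|L_n|)$.

Since $2\max\{|z^+|_1,|z^-|_1\}=|z|_1+|z_1+\dots+z_n|$, the case $\lambda=1/2$ of \eqref{eq:ratio} reads
\begin{equation}\label{eq:prob}
\frac{\|\Delta_\alpha f_\alpha\|_1}{\|f_\alpha\|_1}=2^n\,\Prob\bigl(|L_1+\dots+L_n|<G\bigr).
\end{equation}
The sum $L_1+\dots+L_n$ is distributed as the difference of two independent gamma variables of shape $n$. Hence, if $B$ has the beta law with parameters $n$ and $n+s+1$, then
\[
\Prob(L_1+\dots+L_n>G)=\Prob(B>1/2)=2^{-2n-s}\sum_{j=0}^{n-1}\binom{2n+s}j,
\]
where the last equality follows by repeated integration by parts. By symmetry, this proves (2).

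Finally, let $s$ be an integer, and condition on one of the $\binom nk$ orthants with exactly $k$ positive coordinates. Then $(|Z^+|_1,|Z^-|_1)$ has the law of $(U_{(k)},1-U_{(k+s+1)})$. Here $U_{(1)}\le\dots\le U_{(n+s)}$ are the order statistics of $n+s$ independent uniform points of $[0,1]$, with $U_{(0)}=0$ and $U_{(n+s+1)}=1$. The event in \eqref{eq:ratio} says that the number of these points in $[0,\lambda]$ lies between $k$ and $k+s$. This proves (3).
\end{proof}

\begin{lemma}\label{lem:power}
Let $\alpha=-1/p$ with $0<p\le n$. Then
\[
\CC(n,\alpha)\ge2^{p-n}\sum_{k=0}^n\binom nk^2\binom p{kp/n}^{-1}.
\]
For $p=n$, the right side equals $2^n$.
\end{lemma}

\begin{proof}
Put $m=n/p\ge1$. For $R>1$, let $g_R(x)=\max\{1,|x|_1\}^{-n}$ if $x\in\R^n_+$ and $|x|_1\le R$, and let $g_R(x)=0$ otherwise. On the support, $g_R^\alpha=\max\{1,|x|_1\}^m$ is convex. Thus $g_R\in\F_\alpha(\R^n)$, and
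\[
\|g_R\|_1=\frac{1+n\log R}{n!}.
\]
Let $B$ be the unit ball of the norm $\|z\|=(|z^+|_1^m+|z^-|_1^m)^{1/m}$. For $|z|_1\le R/2$, the choice $x=2z^+$, $y=2z^-$ gives
\[
\Delta_\alpha g_R(z)\ge\bigl(1+2^{m-1}\|z\|^m\bigr)^{-p}.
\]
The right side is asymptotic to $2^{p-n}\|z\|^{-n}$ as $\|z\|\to\infty$. Therefore,
\[
\|\Delta_\alpha g_R\|_1\ge(1-o(1))\,2^{p-n}\,n|B|\log R\qquad\text{as }R\to\infty,
\]
and so $\CC(n,\alpha)\ge2^{p-n}n!\,|B|$. Integrating over each orthant separately, we find
\[
\Gamma(1+p)|B|=\int_{\R^n}e^{-\|z\|^m}\dd z=\sum_{k=0}^n\binom nk\frac{\Gamma(1+k/m)}{k!}\,\frac{\Gamma(1+(n-k)/m)}{(n-k)!},
\]
which gives the stated bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAGJV-19}
D.~Alonso-Guti\'errez, S.~Artstein-Avidan, B.~Gonz\'alez Merino, C.~H. Jim\'enez, and R.~Villa, \emph{Rogers--Shephard and local Loomis--Whitney type inequalities}, Math. Ann., 374 (2019), pp.~1719--1771.

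\bibitem{AGJV-16}
D.~Alonso-Guti\'errez, B.~Gonz\'alez Merino, C.~H. Jim\'enez, and R.~Villa, \emph{Rogers--Shephard inequality for log-concave functions}, J. Funct. Anal., 271 (2016), pp.~3269--3299.

\bibitem{AHRYZ-21}
D.~Alonso-Guti\'errez, M.~A. Hern\'andez Cifre, M.~Roysdon, J.~Yepes Nicol\'as, and A.~Zvavitch, \emph{On Rogers--Shephard type inequalities for general measures}, Int. Math. Res. Not. IMRN, (2021), pp.~7224--7261.

\bibitem{AEFO-15}
S.~Artstein-Avidan, K.~Einhorn, D.~I. Florentin, and Y.~Ostrover, \emph{On Godbersen's conjecture}, Geom. Dedicata, 178 (2015), pp.~337--350.

\bibitem{AKM-04}
S.~Artstein-Avidan, B.~Klartag, and V.~Milman, \emph{The Santal\'o point of a function, and a functional form of the Santal\'o inequality}, Mathematika, 51 (2004), pp.~33--48.

\bibitem{AP-25}
S.~Artstein-Avidan and E.~Putterman, \emph{On unbalanced difference bodies and Godbersen's conjecture}, Proc. Amer. Math. Soc., 153 (2025), pp.~5345--5359.

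\bibitem{B-75}
C.~Borell, \emph{Convex set functions in $d$-space}, Period. Math. Hungar., 6 (1975), pp.~111--136.

\bibitem{BL-76}
H.~J. Brascamp and E.~H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal., 22 (1976), pp.~366--389.

\bibitem{C-06}
A.~Colesanti, \emph{Functional inequalities related to the Rogers--Shephard inequality}, Mathematika, 53 (2006), pp.~81--101.

\bibitem{HLP-52}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{KM-26}
J.~Kotrbat\'y and M.~A. Mouamine, \emph{Godbersen's conjecture and the $L_p$-Rogers--Shephard inequality}, preprint, arXiv:2607.20387.

\bibitem{MMZZ-26}
M.~Madiman, A.~Manui, B.~Zawalski, and A.~Zvavitch, \emph{Integral inequalities for $\alpha$-convolutions of $\alpha$-concave functions}, preprint, arXiv:2608.10456.

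\bibitem{NG-26}
\emph{New Godbersen-type inequalities and their relatives}, preprint, arXiv:2612.40030.

\bibitem{RS-57}
C.~A. Rogers and G.~C. Shephard, \emph{The difference body of a convex body}, Arch. Math. (Basel), 8 (1957), pp.~220--233.

\bibitem{RS-58}
C.~A. Rogers and G.~C. Shephard, \emph{Convex bodies associated with a given convex body}, J. London Math. Soc., 33 (1958), pp.~270--281.

\bibitem{R-13}
L.~Rotem, \emph{Support functions and mean width for $\alpha$-concave functions}, Adv. Math., 243 (2013), pp.~168--186.

\bibitem{S-14}
R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd expanded ed., Cambridge University Press, 2014.

\bibitem{SS-07}
M.~Shaked and J.~G. Shanthikumar, \emph{Stochastic Orders}, Springer, New York, 2007.

\end{thebibliography}

\end{document}
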